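\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\uH}{\underline H}
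\newcommand{\tS}{\tilde S}
\newcommand{\tM}{\tilde M}
\newcommand{\tP}{\tilde P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Jantzen conjecture for twisted Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the layers of the Jantzen filtration of every twisted Verma module $M^w(\lambda)$, deformed in a direction from the chamber of $w\rho$. They are semisimple, their multiplicities are given by twisted Kazhdan--Lusztig polynomials, and the intertwining maps are strict. For the direction $\rho$, used by Andersen and Lauritzen, we show that semisimplicity and the expected behaviour of the intertwining maps both fail for $\spl_4$. The main tool is a Hodge--Riemann theorem for twisted stalks of Soergel bimodules, valid for all Coxeter groups.
\end{abstract}

Let $\g$ be a complex semisimple Lie algebra, $\h$ a Cartan subalgebra and $W$ the Weyl group. For $w\in W$ and $\lambda\in\h^*$ the twisted Verma module $M^w(\lambda)$ has the character of the Verma module $M(\lambda)$. It equals $M(\lambda)$ for $w=e$ and the dual Verma module for $w=w_0$. Andersen and Lauritzen \cite{AL} gave these modules Jantzen filtrations by deforming $\lambda$ in the direction $\rho$, and proved a sum formula. This formula determines the layers when there are no multiplicities. They also expected the intertwining map $\varphi:M^w(\lambda)\to M^{ws}(\lambda)$, where $ws>w$, to raise the filtration by one step.

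In this paper we compute the individual layers. It turns out that the direction of deformation has to be twisted along with the module. For the direction $w\rho$, or any other direction in its chamber, we prove that all layers are semisimple and that $\varphi$, unless it is an isomorphism, raises the filtration by exactly one step. If $\mu$ is dominant, regular and integral, then
$$
\sum_j\,[M^w(x\cdot\mu)^j/M^w(x\cdot\mu)^{j+1}:L(z\cdot\mu)]\,v^{j-n}
$$
is the coefficient of $H_{w^{-1}x}$ in the product $H_{w^{-1}}\uH_z$ in the Hecke algebra. Here $n$ is the layer containing the highest weight. The full statement, Theorem \ref{main}, covers singular and non-integral weights as well. The same filtration is obtained from a generic direction. The direction $\rho$ is not generic enough: for $\spl_4$ it gives a layer which is not semisimple, and the expectation of \cite{AL} is false for it (Theorem \ref{counter}).

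For $w=e$ our theorem is Jantzen's conjecture, proved by Beilinson and Bernstein \cite{BB} (see \cite{X} for singular weights and \cite{DV} for a refinement by polarizations). A second proof is due to Soergel \cite{S3}, K\"ubel \cite{K} and Williamson \cite{W}. We follow its plan of translating the problem into one about Soergel bimodules. Williamson also found that the Jantzen filtration of a Verma module for $\spl_4$ depends on the direction, and our counterexample is modelled on his. For general $w$ we know of no earlier result on the layers beyond the sum formula. Outside category $\cO$ there are two close analogues, both based on Braden's hyperbolic localization \cite{Br}. Fujita and Hernandez \cite{FH} treat a filtration, defined by three lattices, on mixed tensor products for quantum loop algebras. Droschl \cite{Dr} obtains semisimple layers for intertwining operators of $p$-adic $GL_n$.

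The new ingredient is Theorem \ref{local}. A regular direction $\gamma$ defines twisted stalks of a Soergel bimodule, the algebraic counterpart of hyperbolic localization (cf.\ Gobet \cite{G}). We show that they satisfy the Hodge--Riemann relations at the point $\gamma$. For dominant $\gamma$ this is the main result of \cite{W}, which we do not use. We weight the global intersection form by the exponential $e^{tL}$ of a Lefschetz operator. For small $t>0$ the Hodge--Riemann relations for this form follow from those of Elias and Williamson \cite{EW}. A differential inequality shows that they persist for all $t$, and the twisted stalks appear in the limit $t\to\infty$.

\section{Notation and preliminaries}

We keep the notation of \cite{AL} for the roots $R\supset R^+$, the dot action, the category $\cO$, its duality $D$ and the twisting functors $T_w$. For $\lambda\in\h^*$ let $R(\lambda)$ be the system of integral roots and $W(\lambda)$ its Weyl group. Put
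\begin{align*}
R^+(\lambda)&=\{\beta\in R^+\mid\la\lambda+\rho,\beta^\vee\ra\in\Z_{>0}\},\\
R^+(w)&=\{\beta\in R^+\mid w^{-1}\beta<0\},
\end{align*}
and $n(w,\lambda)=|R^+(w)\cap R^+(\lambda)|$.

\subsection{Deformed twisted Verma modules}

Let $\tS$ be the local ring of $\h^*$ at $0$, let $Q$ be its fraction field, and let $\tau:\h\to\tS$ be the tautological weight. We write $\tM(\lambda)$ for the Verma module over $\tS$ with highest weight $\lambda+\tau$. Applying $T_w$ to the Verma module with highest weight $w^{-1}\cdot(\lambda+\tau)$ gives a module $\tM^w(\lambda)$, which specializes to $M^w(\lambda)$. We need the following facts from \cite[\S\S6--7]{AL}. They are given there for a one-parameter deformation, and the arguments apply over $\tS$.

\begin{enumerate}[(T1)]
\item The weight spaces of $\tM^w(\lambda)$ are free of finite rank, and the construction commutes with base change. We have $\tM^e(\lambda)=\tM(\lambda)$ and $\tM^{w_0}(\lambda)\cong D\tM(\lambda)$.
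\item Let $s=s_\alpha$ be a simple reflection with $ws>w$ and put $\beta=w\alpha$. If $\beta\notin R^+(\lambda)$, then $\tM^w(\lambda)\cong\tM^{ws}(\lambda)$. If $\beta\in R^+(\lambda)$, these modules become isomorphic after inverting $\beta^\vee$.
\end{enumerate}

For (T2), one starts from the $\spl_2$-homomorphism $v_i\mapsto\binom aiv_i^*$ from a Verma module to its dual, where $a+1=\la\lambda+\rho,\beta^\vee\ra+\beta^\vee$. One induces it to $\g$ and applies $T_w$.

By (T2) we may regard every $\tM^w(\lambda)$ as a lattice in $M_Q(\lambda)=Q\otimes\tM(\lambda)$. We normalize the embeddings so that all these lattices have the same highest weight space. Then $D\tM(\lambda)$ is the lattice dual to $\tM(\lambda)$ for the contravariant form.

\begin{lemma}\label{lattice}
Let $\p\subset\tS$ be a prime of height one. Then $\tM^w(\lambda)_\p=D\tM(\lambda)_\p$ if $\p=(\beta^\vee)$ with $\beta\in R^+(w)\cap R^+(\lambda)$, and $\tM^w(\lambda)_\p=\tM(\lambda)_\p$ otherwise. Consequently
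\begin{equation}\label{intersect}
\tM^w(\lambda)=D\tM(\lambda)\cap\tM(\lambda)\bigl[1/\beta^\vee:\beta\in R^+(w)\cap R^+(\lambda)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Choose a reduced expression for $w_0$ beginning with one for $w$, and apply (T2) at each step. Every positive root occurs as $\beta$ exactly once, and it occurs before $w$ is reached if and only if it lies in $R^+(w)$. An isomorphism between two normalized lattices is multiplication by a unit, so isomorphic lattices are equal. Hence the localization at $\p$ can change only in a step with $\p=(\beta^\vee)$ and $\beta\in R^+(\lambda)$. This gives the first statement. The second follows because a free $\tS$-module is the intersection of its localizations in height one.
\end{proof}

In particular $\tM^w(\lambda)\subset\tM^{ws}(\lambda)$ when $ws>w$. Specializing, we get a non-zero homomorphism $\varphi:M^w(\lambda)\to M^{ws}(\lambda)$. This is the map considered in the last remark of \cite{AL}.

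\subsection{Jantzen filtrations}

A \emph{direction} for $\lambda$ is an element $\gamma\in\h^*$ with $\la\gamma,\beta^\vee\ra\ne0$ for all $\beta\in R(\lambda)$. Let $A=\C[X]_{(X)}$ and map $\tS$ to $A$ by $\tau\mapsto X\gamma$. By (T2) the modules $M_A^w=A\otimes\tM^w(\lambda)$ are lattices in a single Verma module over $\C(X)$.

\begin{definition}
The \emph{Jantzen filtration in the direction $\gamma$} consists of the images $J^j_\gamma M^w(\lambda)$ of
$$
M_A^w\cap X^{j-n(w,\lambda)}M_A^{ww_0}
$$
in $M^w(\lambda)=M_A^w/XM_A^w$.
\end{definition}

For $\gamma=\rho$ this is the filtration of \cite[\S7.3]{AL}. Indeed, by \cite[Proposition 7.1]{AL} the map $\Phi^w(\lambda):M^w_A\to M_A^{ww_0}$ used there acts on the highest weight space as $X^{n(w,\lambda)}$ times a unit.

\begin{definition}
A direction $\gamma$ is \emph{adapted} to $(w,\lambda)$ if it lies in the real span of $R$ and, for $\beta\in R^+(\lambda)$, we have $\la\gamma,\beta^\vee\ra<0$ exactly when $\beta\in R^+(w)$.
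\end{definition}

Every point of the open chamber containing $w\rho$ is adapted to $(w,\lambda)$ for all $\lambda$. If $\gamma$ is adapted to $(w,\lambda)$, then $-\gamma$ is adapted to $(ww_0,\lambda)$.

\subsection{Soergel bimodules}

Let $\W$ be a Coxeter group of finite rank and $E$ its real reflection faithful representation as in \cite{EW}. For finite $\W$ we may rescale the roots and add a trivial summand to $E$. This only rescales forms and extends scalars. A reflection $t$ has a positive root $a_t\in E^*$ and coroot $a_t^\vee\in E$. Let $S$ be the ring of polynomial functions on $E$, with $E^*$ in degree $2$. We fix $\eta\in E^*$ positive on all simple coroots. Then $(x\eta)(a_t^\vee)>0$ if and only if $tx>x$.

We write $S_x$ for $S$ with the right action twisted by $x$. Let $B_s=S\otimes_{S^s}S(1)$, and let $B_z$, $z\in\W$, be the self-dual indecomposable Soergel bimodules. In the Hecke algebra we have $H_s^2=1+(v^{-1}-v)H_s$ and $\uH_s=H_s+v$, and $\uH_z$ denotes the Kazhdan--Lusztig basis. A \emph{form} on a bimodule is a graded symmetric $S$-valued form which is bilinear for the left action and for which the right action is self-adjoint. (This exchanges left and right in \cite{EW}.) A form on $B$ induces one on $B_sB=S\otimes_{S^s}B(1)$ by
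\begin{equation}\label{induced}
\la f\otimes b,f'\otimes b'\ra=ff'\,\partial_s\la b,b'\ra,\qquad\partial_sf=(f-sf)/a_s.
\end{equation}
We quote the following from \cite{EW} (Theorems 1.1, 1.3, 1.4 and the statement $HR(x,s)$ in \S1.2) and \cite{S2}.

\begin{enumerate}[(B1)]
\item $B_z$ is graded free as a left module and lives in degrees congruent to $\ell(z)$ modulo $2$. Its class in the split Grothendieck group is $\uH_z$. There are no homomorphisms $B_y\to B_z$ of negative degree. In degree $0$ there are only the scalars if $y=z$, and none if $y\neq z$.
\item $B_z$ has a non-degenerate \emph{intersection form}. Right multiplication by $\eta$ on $\R\otimes_SB_z$ satisfies the hard Lefschetz theorem, and $(-1)^{(\ell(z)-p)/2}\la b,b\eta^p\ra>0$ for $b\ne0$ primitive of degree $-p$.
\item Call a bimodule with a form \emph{polarized of weight $n$} if it is an orthogonal sum of bimodules $B_y$ with $n-\ell(y)\in2\Z_{\ge0}$, each carrying $(-1)^{(n-\ell(y))/2}$ times its intersection form. If $sy>y$, then $B_sB_y$ is polarized of weight $\ell(y)+1$ and has $B_{sy}$ as a summand. If $sy<y$, then $B_sB_y\cong B_y(1)\oplus B_y(-1)$.
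\end{enumerate}

Let $S_\reg$ be $S$ with all roots inverted. For a Soergel bimodule $B$ we have $S_\reg\otimes_SB=\bigoplus_xB^x$, where $B^x$ is a sum of copies of $S_\reg\otimes_SS_x$. The sum is orthogonal for any form. The \emph{stalk} $\Gamma^*_xB$ is the projection of $B$ to $B^x$, and the \emph{costalk} is $\Gamma^!_xB=B\cap B^x$. For a non-degenerate form these are dual lattices in $B^x$. Finally, \cite[Satz 6.6]{S2} gives the following.

\begin{enumerate}[(B4)]
\item If $tx<x$ and $\p=(a_t)$, then $(\Gamma^!_xB)_\p=a_t(\Gamma^*_xB)_\p$.
\end{enumerate}

\section{Twisted stalks}

In this section we attach to a Soergel bimodule the lattices which will correspond to twisted Verma modules. The filtrations involved were studied by Gobet \cite{G}, who proved the freeness and a formula for the ranks by Soergel's method. We include proofs in the form we need.

Fix $\gamma\in E$ which is \emph{regular}, that is, $a_t(\gamma)\neq0$ for all reflections $t$. A total order $\prec$ on $\W$ is \emph{admissible} for $\gamma$ if, whenever $x<tx$, we have $x\prec tx$ exactly when $a_t(\gamma)>0$. Since
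\begin{equation}\label{edge}
(x\eta)(\gamma)-(tx\eta)(\gamma)=(x\eta)(a_t^\vee)\,a_t(\gamma),
\end{equation}
every total order along which $(x\eta)(\gamma)$ weakly decreases is admissible. Put $B_{\succeq x}=B\cap\bigoplus_{y\succeq x}B^y$, and similarly for $\succ$, $\preceq$ and $\prec$. The \emph{twisted stalk} $\Gamma^\gamma_xB\cong B_{\succeq x}/B_{\succ x}$ is the projection of $B_{\succeq x}$ to $B^x$. In graded ranks a generator of degree $d$ contributes $v^d$.

\begin{lemma}\label{flag}
Let $B$ be a Soergel bimodule.
\begin{enumerate}[i)]
\item $\Gamma^\gamma_xB$ is graded free and does not depend on the admissible order.
\item Let $r_x$ be its graded rank and let $s$ be simple with $x\prec xs$. The corresponding ranks for $BB_s$ are $v^{-1}(r_x+r_{xs})$ at $x$ and $v(r_x+r_{xs})$ at $xs$.
\item If $B$ has a non-degenerate form, then $\Gamma_x^{-\gamma}B$ is the lattice dual to $\Gamma^\gamma_xB$.
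\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the twisted stalks are free for one admissible order. On the finite set of $x$ with $B^x\neq0$, we reach any other admissible order by successively exchanging neighbours $x,y$ such that $yx^{-1}$ is not a reflection. The graphs of such $x$ and $y$ meet in codimension at least $2$, so $\Ext^1_{S\otimes S}(S_x,S_y)=0$. The subquotient of $B$ belonging to $\{x,y\}$ therefore splits, and the exchange changes neither lattice. So i) only requires freeness for one order.

Freeness is clear for $B=S$ and passes to sums, shifts and summands. Assume it for $B$. Choose $\eta_0\in E^*$ which vanishes on $a_s^\vee$ and is positive on the other simple coroots. The function $(x\eta_0)(\gamma)$ is constant on the cosets $\{x,xs\}$. For $tx\ne xs$, the sign in \eqref{edge} does not change when $\eta$ is replaced by $\eta_0$. So there is an admissible order in which all these cosets are intervals.

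The subquotient $N$ of $B$ belonging to a coset is free of rank $r_x+r_{xs}$, and $S^s$ acts on it from the right through $x$. Hence $N\otimes_{S^s}S(1)$ is a sum of shifts of $S_xB_s$. If $x\prec xs$ we use the exact sequence
$$
0\to S_{xs}(-1)\to S_xB_s\to S_x(1)\to0.
$$
As $-\otimes_{S^s}S$ is exact, we obtain a filtration of $BB_s$ with free subquotients supported in the required order. It must be the filtration by the $(BB_s)_{\succeq x}$. This proves i) and ii).

By i), $B_{\succeq x}$ and $B_{\succ x}$ are direct summands of the left module $B$. Their orthogonal complements are $B_{\prec x}$ and $B_{\preceq x}$. The reversed order is admissible for $-\gamma$, and iii) follows.
\end{proof}

We now rescale the twisted stalks. Put
$$
\Lambda^\gamma_xB=q^\gamma_x\,\Gamma^{-\gamma}_xB,\qquad q^\gamma_x=\prod_{tx<x,\ a_t(\gamma)>0}a_t .
$$

\begin{lemma}\label{localize}
Let $\p=(a_t)$. Then $(\Lambda_x^\gamma B)_\p=(\Gamma^*_xB)_\p$ if $tx>x$ and $a_t(\gamma)<0$, and $(\Lambda_x^\gamma B)_\p=(\Gamma^!_xB)_\p$ otherwise.
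\end{lemma}

\begin{proof}
The ideals of the graphs of $y$ and $y'$ are comaximal in $S_\p\otimes S$ unless $y'\in\{y,ty\}$. So $B_\p$ is a direct sum of parts supported on the pairs $\{y,ty\}$. It follows that $(\Gamma_x^{-\gamma}B)_\p$ is the localized stalk if $x$ precedes $tx$ in an order admissible for $-\gamma$, and the localized costalk otherwise. For $tx>x$ this is the assertion. For $tx<x$ the stalk occurs exactly when $a_t$ divides $q_x^\gamma$, and we apply (B4).
\end{proof}

\begin{lemma}\label{hecke}
Suppose $\W$ is finite and $u\in\W$ is such that $u^{-1}\gamma$ is dominant. Let $v^{\ell(x)}p_x(B)$ be the graded rank of $\Lambda^\gamma_xB$. Then
$$
\sum_xp_x(B_z)\,H_{u^{-1}x}=H_{u^{-1}}\uH_z .
$$
\end{lemma}

\begin{proof}
Put $\ell_\gamma(x)=\sum_{tx<x}\operatorname{sign}a_t(\gamma)$. Then $p_x(B)$ is $v^{\ell_\gamma(x)}$ times the rank of $\Gamma_x^{-\gamma}B$. Suppose $u^{-1}x<u^{-1}xs$. This means $(xa_s)(\gamma)>0$. Hence $\ell_\gamma(xs)=\ell_\gamma(x)+1$, and $xs$ precedes $x$ in the orders admissible for $-\gamma$. Lemma \ref{flag} ii) gives
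$$
p_x(BB_s)=vp_x(B)+p_{xs}(B),\qquad p_{xs}(BB_s)=p_x(B)+v^{-1}p_{xs}(B).
$$
So $\sum_xp_x(B)H_{u^{-1}x}$ is multiplied on the right by $\uH_s$ when $B$ is replaced by $BB_s$. For $B=S$ it equals $H_{u^{-1}}$. The classes of Bott--Samelson bimodules span the Hecke algebra, so the lemma follows from (B1). (The convention for shifts does not matter, since $\uH_s$ and $\uH_z$ are self-dual.)
\end{proof}

\section{Hodge--Riemann relations}

In this section we prove that the form on $\Gamma_x^\gamma B$ satisfies the Hodge--Riemann relations at $\gamma$. The Coxeter group $\W$ is arbitrary.

\subsection{Polarized filtrations}

Let $U$ be a finite dimensional real vector space with an increasing filtration $F=(F_k)$, indexed by the integers $k\equiv n\bmod2$, which begins with $0$ and ends with $U$. Put $\epsilon_k=(-1)^{(k+n)/2}$.

\begin{definition}
A symmetric form $h$ on $U$ \emph{polarizes $F$ in weight $n$} if $h$ is non-degenerate on every $F_k$ and $\epsilon_kh$ is positive definite on $U_k=F_k\cap F_{k-2}^\perp$.
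\end{definition}

Equivalently, $h$ is non-degenerate on each $F_k$ with a prescribed signature. So the condition is open, and a limit of polarizing forms is polarizing as soon as it is non-degenerate on every $F_k$.

For a graded free $S$-module $N$ and $\gamma\in E$, let $N|_\gamma$ be the fibre of $N$ at $\gamma$. We let $F_k\subset N|_\gamma$ be the span of the images of the homogeneous elements of degree at most $k$. If $B$ is a bimodule with a form, then $B|_\gamma$ carries the form $h$ obtained by evaluation at $\gamma$. Right multiplication by $\eta$ induces a self-adjoint operator $L$ on $B|_\gamma$ with $LF_k\subset F_{k+2}$.

\subsection{Factoring the Lefschetz operator}

The next lemma is a version of the substitute for the weak Lefschetz theorem in \cite{EW} and \cite{W}.

\begin{lemma}\label{factor}
For $z\in\W$ there are a polarized bimodule $B'$ of weight $\ell(z)-1$ and a bimodule homomorphism $d:B_z\to B'$ of degree $1$ such that
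$$
\la b,b'\eta\ra=(z\eta)\la b,b'\ra+\la db,db'\ra\qquad(b,b'\in B_z).
$$
\end{lemma}

\begin{proof}
For $z=e$ take $B'=0$. Let $z=sy>y$ and suppose we have $d_y:B_y\to B''$ as in the lemma. Put $c=(y\eta)(a_s^\vee)>0$ and let $m:B_sB_y\to B_y$ be the multiplication, which has degree $1$. From \eqref{induced} and the rule $\partial_s((y\eta)f)=(z\eta)\partial_sf+cf$ we get, for $b,b'\in B_sB_y$,
$$
\la b,b'\eta\ra=(z\eta)\la b,b'\ra+c\la mb,mb'\ra+\la(1\otimes d_y)b,(1\otimes d_y)b'\ra .
$$
We restrict this identity to the summand $B_z$. The bimodule $B_sB''$ is an orthogonal sum of bimodules $B_sB_u$, with signs, where $\ell(u)<\ell(y)$. By (B3), those with $su>u$ are polarized of weight $\ell(y)$, and so is $B_y$.

If $su<u$, then $B_sB_u\cong B_u(1)\oplus B_u(-1)$. By (B1) a map of degree $1$ from $B_z$ lands in the summand $B_u(1)$. The form vanishes on this summand, since it corresponds to an endomorphism of $B_u$ of degree $-2$. So the terms with $su<u$ contribute nothing. We take for $d$ the sum of $\sqrt c\,m$ and the remaining components of $1\otimes d_y$.
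\end{proof}

\subsection{Exponential forms}

\begin{theorem}\label{exp}
Let $B$ be polarized of weight $n$, let $\gamma\in E$ be arbitrary and let $t>0$. Then the form $h_t(u,u')=h(u,e^{tL}u')$ on $B|_\gamma$ polarizes $F$ in weight $n$.
\end{theorem}

\begin{proof}
By the choice of signs in (B3) we may assume $B=B_z$ and $n=\ell(z)$. We use induction on $n$, the case $n=0$ being trivial.

\emph{Step 1: $\gamma=0$ and $t=1$.} By (B2), $B|_0$ is an orthogonal sum of strings $b,Lb,\dots,L^pb$, where $b$ has degree $-p$ and $c=h(b,L^pb)$ has sign $\epsilon_{-p}$. On such a string $h_1(L^ib,L^jb)=c/(p-i-j)!$, read as $0$ for $i+j>p$. Multiplying the $i$-th row by $(p-i)!$ reduces the principal minors to Vandermonde determinants. We find
$$
\det\Bigl(\frac1{(p-i-j)!}\Bigr)_{0\le i,j\le r}=(-1)^{r(r+1)/2}\prod_{i=0}^r\frac{i!}{(p-i)!}\qquad(r\le p).
$$
So the Gram--Schmidt process gives the sign $(-1)^r\epsilon_{-p}=\epsilon_{2r-p}$ at $L^rb$, as required.

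\emph{Step 2: small $t$.} Let $b_i$ be a basis of $B$, homogeneous of degrees $d_i$, and let $G(\gamma,t)$ be the Gram matrix of $h_t$ in this basis. The polynomial $\la b_i,b_j\eta^m\ra$ is homogeneous of order $m+(d_i+d_j)/2$ in $\gamma$. Therefore
$$
t^{(d_i+d_j)/2}G(\gamma,t)_{ij}=G(t\gamma,1)_{ij}.
$$
The right hand side tends to $G(0,1)_{ij}$ as $t\to0$. By Step 1 the theorem holds for small $t>0$.

\emph{Step 3: all $t$.} Take $d:B\to B'$ from Lemma \ref{factor} and let $d^*$ be its adjoint, which also has degree $1$. We mark the objects belonging to $B'|_\gamma$ by a prime. Put $c=(z\eta)(\gamma)$, $g_t=e^{-ct}h_t$ and $g'_t=e^{-ct}h'_t$. By induction $g'_t$ polarizes $F'$ in weight $n-1$ for all $t>0$. Since $d$ and $d^*$ commute with $L$, they are adjoint for $g_t$ and $g'_t$, and Lemma \ref{factor} gives
\begin{equation}\label{ode}
\frac{\partial}{\partial t}\,g_t(u,u')=g'_t(du,du').
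\end{equation}

Suppose the theorem fails, and let $t_0>0$ be the first value for which it does. Then $g_{t_0}$ is degenerate on some $F_k$, and we take $k$ minimal. For $t\in I=[t_0/2,t_0]$ the form $g_t$ is non-degenerate on $F_{k-2}$. So each $u\in F_k/F_{k-2}$ has a unique lift $u_t\in F_k$ which is $g_t$-orthogonal to $F_{k-2}$. The forms
$$
q_t(u,u')=\epsilon_k\,g_t(u_t,u'_t)
$$
on $F_k/F_{k-2}$ depend smoothly on $t\in I$. They are positive definite for $t<t_0$, and $q_{t_0}$ is degenerate. The derivative of $u_t$ lies in $F_{k-2}$, so \eqref{ode} gives
$$
\dot q_t(u,u)=\epsilon_k\,g'_t(du_t,du_t).
$$

The vector $du_t$ lies in $F'_{k+1}$. It is orthogonal to $F'_{k-3}$, because $d^*F'_{k-3}\subset F_{k-2}$. Thus $du_t=a+b$ with $a\in U'_{k+1}$ and $b\in U'_{k-1}$, these spaces being taken with respect to $g'_t$. As the weight is $n-1$, the form $\epsilon_kg'_t$ is positive definite on $U'_{k+1}$ and negative definite on $U'_{k-1}$. Writing $\|b\|^2=-\epsilon_kg'_t(b,b)$, we obtain
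$$
\dot q_t(u,u)\ge-\|b\|^2 .
$$

Let $\bar b$ be the class of $d^*b$ in $F_k/F_{k-2}$. Since $g'_t$ is polarizing on the whole compact interval $I$, there is a constant $C$ with $q_t(\bar b,\bar b)\le C\|b\|^2$ for all $t\in I$ and $b\in U'_{k-1}$. For $t<t_0$ the Cauchy--Schwarz inequality gives
$$
\|b\|^2=-\epsilon_kg'_t(du_t,b)=-q_t(u,\bar b)\le\bigl(C\,q_t(u,u)\bigr)^{1/2}\|b\|.
$$
Hence $\dot q_t(u,u)\ge-Cq_t(u,u)$, and so $q_{t_0}(u,u)\ge e^{-Ct_0/2}q_{t_0/2}(u,u)>0$ for $u\ne0$. This contradicts the degeneracy of $q_{t_0}$.
\end{proof}

\subsection{The limit}

The following lemma is an elementary relative of Schmid's nilpotent orbit theorem \cite{Sch}.

\begin{lemma}\label{limit}
Let $h$ be a symmetric form on a filtered space $(U,F)$. Let $L$ be a self-adjoint operator, diagonalizable over $\R$, with $LF_k\subset F_{k+2}$. Assume that $h_t(u,u')=h(u,e^{tL}u')$ polarizes $F$ in weight $n$ for all $t>0$, and that $F_k(t)=e^{tL/2}F_k$ converges to $\hat F_k$ as $t\to\infty$. Then $h$ polarizes $\hat F$ in weight $n$.
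\end{lemma}

\begin{proof}
By assumption $h$ polarizes $F(t)$. Let $\pi_k=\pi_k(t)$ be the $h$-orthogonal projection onto $F_k(t)$, and put $C_t=\sum_k\epsilon_k(\pi_k-\pi_{k-2})$. Then $(u,u')_t=h(u,C_tu')$ is a Euclidean inner product, for which $C_t$ is an isometry and the $\pi_k$ are orthogonal projections. Put
$$
\theta_k=(1-\pi_k)L\pi_k,\qquad\theta_k^\dagger=\pi_kL(1-\pi_k).
$$
Since $LF_k(t)\subset F_{k+2}(t)$, the operator $\theta_k$ maps $U_k$ to $U_{k+2}$ and kills the other $U_j$. So its adjoint for $(\ ,\ )_t$ is $-\theta_k^\dagger$.

Let $D_k(t)$ be the determinant of $h_t$ on $F_k$ in a fixed basis. Differentiating twice, we get
$$
(\log|D_k|)''=\tr(\pi_kL^2\pi_k)-\tr\bigl((\pi_kL\pi_k)^2\bigr)=\tr(\theta_k^\dagger\theta_k)=-\|\theta_k\|_t^2,
$$
where $\|\cdot\|_t$ is the Hilbert--Schmidt norm. On the other hand, $D_k$ is a non-zero linear combination of real exponentials. So $(\log|D_k|)''$ decays exponentially as $t\to\infty$, and $\int_1^\infty\|\theta_k\|_t\,dt<\infty$.

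Differentiating $\pi_ke^{tL/2}u=e^{tL/2}u$ for $u\in F_k$ gives $\dot\pi_k\pi_k=\theta_k/2$. Taking $h$-adjoints and adding, we find $\dot\pi_k=(\theta_k+\theta_k^\dagger)/2$. Therefore
$$
\Bigl|\frac{\partial}{\partial t}(u,u)_t\Bigr|=|h(u,\dot C_tu)|\le2\sum_k\|\theta_k\|_t\,(u,u)_t .
$$
It follows that the inner products $(\ ,\ )_t$, $t\ge1$, are uniformly equivalent, and so the $\pi_k(t)$ are bounded. A limit point of $\pi_k(t)$ is an $h$-self-adjoint idempotent with image $\hat F_k$. As $h$ is non-degenerate on $U$, it is therefore non-degenerate on $\hat F_k$. Its signature there is the same as on $F_k(t)$.
\end{proof}

\begin{theorem}\label{local}
Let $B$ be polarized of weight $n$, let $\gamma\in E$ be regular and let $x\in\W$. Then the form on $(\Gamma^\gamma_xB)|_\gamma$ polarizes $F$ in weight $n$.
\end{theorem}

\begin{proof}
As $\gamma$ is regular, $B|_\gamma$ is the orthogonal sum of the spaces $(\Gamma_y^\gamma B)|_\gamma$, and $L$ acts on these by the scalars $c_y=(y\eta)(\gamma)$. Given $y$, choose an order along which these scalars weakly decrease and in which $y$ is the last element with the value $c_y$. Lift a homogeneous basis of $\Gamma_y^\gamma B$ to $B_{\succeq y}$. Apart from the component at $y$, such a lift $b$ has components only at elements $y'$ with $c_{y'}<c_y$. By Lemma \ref{flag} i), the lifts for all $y$ together form a homogeneous basis of $B$.

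As $t\to\infty$, the vector $e^{t(L-c_y)/2}b$ in $B|_\gamma$ tends to the $y$-component of $b$. These limits are linearly independent. So $e^{tL/2}F$ converges to the direct sum of the filtrations of the spaces $(\Gamma_y^\gamma B)|_\gamma$. By Theorem \ref{exp} and Lemma \ref{limit} this direct sum is polarized. Since the sum is orthogonal, so is each summand.
\end{proof}

\begin{remark}
For dominant $\gamma$, the lattice $\Gamma^\gamma_xB$ is the stalk multiplied by $q_x^\gamma$, and we recover \cite[Theorems 1.1 and 1.2]{W}. Soergel and Fiebig had conjectured hard Lefschetz for the stalk at every regular $\gamma$, and this is disproved in \cite{W}. Theorem \ref{local} shows that it becomes true when the stalk is twisted by $\gamma$.
\end{remark}

\section{Filtrations and multiplicity formulae}

We now return to category $\cO$. We first treat regular weights and then translate to the walls.

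\subsection{Projective modules}\label{proj}

Fix a dominant regular weight $\lambda_0$. Let $\W=W(\lambda_0)$ act on the real span $E$ of $R$, with $a_t=\beta^\vee$ for $t=s_\beta$. Then $\tS$ is a localization of $\C\otimes_\R S$. We use the following results of Soergel \cite{S1} and Fiebig \cite{F1,F2} on the block of $\lambda_0$ in the deformed category $\cO$ over $\tS$ (see also \cite{S3}).

\begin{enumerate}[(P1)]
\item The projective cover of $L(z\cdot\lambda_0)$, $z\in\W$, deforms to a finitely generated projective module $\tP(z)$ with a Verma flag. The functor $\Hom(\tP(z),-)$ commutes with base change.
\item After localization at $(\beta^\vee)$, where $\beta\in R(\lambda_0)$, the block splits into blocks indexed by the pairs $\{x,s_\beta x\}$.
\item Homomorphisms from the antidominant projective define an exact $\tS$-linear functor $\mathbb V$ to $\tS\otimes S$-modules. It is fully faithful on modules with a Verma flag, and $\mathbb V\tM(x\cdot\lambda_0)\cong\tS\otimes_SS_x$ and $\mathbb V\tP(z)\cong\tS\otimes_SB_z$.
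\end{enumerate}

Put $\tP=\bigoplus_z\tP(z)$, $B=\bigoplus_zB_z$ and $\HH=\Hom(\tP,-)$. The functor $\HH$ identifies the undeformed block with the finite dimensional right modules over $\mathcal A=\C\otimes_S\End^\bullet(B)$. By (B1) this algebra is non-negatively graded and semisimple in degree $0$, so its radical is $\mathcal A_{>0}$.

Let $\lambda=x\cdot\lambda_0$ with $x\in\W$. A positive integral root $\beta$ lies in $R^+(\lambda)$ if and only if $s_\beta x>x$. By (P3), $\HH(\tM(\lambda))$ is the dual of $\tS\otimes\Gamma^*_xB$. Using the intersection forms we thus identify
$$
\HH(\tM(\lambda))=\tS\otimes\Gamma^!_xB,\qquad\HH(M_Q(\lambda))=Q\otimes B^x .
$$
An endomorphism of $B$ acts on these through its adjoint.

\begin{proposition}\label{dictionary}
If $\delta$ is adapted to $(w,\lambda)$, then $\HH(\tM^w(\lambda))=\tS\otimes\Lambda^\delta_xB$.
\end{proposition}

\begin{proof}
Both sides are the intersections of their localizations in height one. By Lemmas \ref{lattice} and \ref{localize} it suffices to show that
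$$
\HH(D\tM(\lambda)_\p)=\tS_\p\otimes\Gamma^*_xB\qquad\text{for }\p=(\beta^\vee),\ \beta\in R^+(\lambda).
$$
Let $P'$ be the component of $\tP_\p$ in the block of $\{x,s_\beta x\}$. Here $\lambda$ is the higher of the two highest weights. So the weight space $P'_\lambda$ generates a submodule $P''$ which is a sum of copies of $\tM(\lambda)_\p$, and $P'/P''$ has a flag with factors $\tM(s_\beta\cdot\lambda)_\p$. By exactness, $\mathbb VP''$ is the part of $\mathbb V\tP_\p$ supported at $x$, that is, $\mathbb VP''=\tS_\p\otimes\Gamma^!_xB$.

A homomorphism $f:\tP_\p\to M_Q(\lambda)$ factors through $P'$. The lattice $D\tM(\lambda)_\p$ is the largest submodule of $M_Q(\lambda)$ with the same highest weight space as $\tM(\lambda)_\p$. So $f$ lands in $D\tM(\lambda)_\p$ if and only if $f(P'')\subset\tM(\lambda)_\p$. Since $P''$ is a sum of copies of $\tM(\lambda)_\p$, this holds if and only if $\mathbb Vf$ maps $\mathbb VP''$ into $\mathbb V\tM(\lambda)_\p$. Hence $\HH(D\tM(\lambda)_\p)$ is the lattice dual to the costalk, which is the stalk.
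\end{proof}

It follows that $\HH(M^w(\lambda))=\C\otimes_S\Lambda_x^\delta B$ is a graded $\mathcal A$-module. By Lemma \ref{localize}, the lattice $\Lambda^\delta_xB$ is the same for all adapted $\delta$. We define the \emph{grading filtration} of $M^w(\lambda)$ by letting $G^jM^w(\lambda)$ correspond to the sum of the components of degree at least $j-n(w,\lambda)+\ell(x)$.

\subsection{The regular case}

\begin{proposition}\label{criterion}
Let $\lambda=x\cdot\lambda_0$, let $\delta$ be adapted to $(w,\lambda)$ and let $\gamma\in\h^*$ be any direction. Suppose that for each $z$ the form on $\Gamma_x^\delta B_z$, evaluated at $\gamma$, is non-degenerate on every $F_k$. Then $J^j_\gamma M^w(\lambda)=G^jM^w(\lambda)$ for all $j$.
\end{proposition}

\begin{proof}
Fix $z$ and extend scalars along the graded homomorphism $S\to\C[X]$ given by $\gamma$. A homogeneous basis $b_i$ of $\Gamma^\delta_xB_z$, of degrees $d_i$, then has Gram matrix $(g_{ij}X^{(d_i+d_j)/2})$, where $(g_{ij})$ is the Gram matrix at $\gamma$. By hypothesis we can diagonalize $(g_{ij})$ by a change of basis $(c_{ij})$ which respects $F$. The elements
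$$
e_i=\sum_{d_j\le d_i}c_{ij}X^{(d_i-d_j)/2}b_j
$$
form a homogeneous orthogonal basis, with $\la e_i,e_i\ra\in\C^\times X^{d_i}$. By Lemma \ref{flag} iii), the elements $X^{-d_i}e_i$ form a basis of $\C[X]\otimes\Gamma_x^{-\delta}B_z$.

Let $q_x^\delta$ and $q_x^{-\delta}$ have $a$ and $b$ linear factors respectively, so that $a+b=\ell(x)$. By Proposition \ref{dictionary} and (P1), the $A$-module $\Hom(\tP(z),M_A^w)$ has the basis $f_i=X^{a-d_i}e_i$, and $\Hom(\tP(z),M_A^{ww_0})$ has the basis $X^be_i$. Now $\deg f_i=2a-d_i$, and so
$$
f_i=X^{\deg f_i-\ell(x)}\cdot X^be_i .
$$
The functor $\Hom(\tP(z),-)$ is exact, so it preserves intersections and images. Thus $\Hom(\tP(z),J_\gamma^jM^w(\lambda))$ is spanned by the classes of those $f_i$ with $\deg f_i-\ell(x)\ge j-n(w,\lambda)$.
\end{proof}

\subsection{The general case}

Now let $\lambda\in\h^*$ and $w\in W$ be arbitrary. Write $\lambda=x\cdot\mu$, where $\mu$ is dominant and $x\in W(\lambda)$ is longest in its coset modulo the stabilizer of $\mu$. Let $u\in W(\lambda)$ be the element for which $u^{-1}w\rho$ is positive on the positive integral coroots. For integral $\lambda$ we have $u=w$. We work in the Hecke algebra of $W(\lambda)$.

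\begin{theorem}\label{main}
Let $\lambda\in\h^*$ and $w\in W$.
\begin{enumerate}[i)]
\item All directions $\gamma$ adapted to $(w,\lambda)$, in particular $\gamma=w\rho$, give the same filtration $M^w(\lambda)^j=J^j_\gamma M^w(\lambda)$. For regular $\lambda$ it is the grading filtration.
\item The layers $M^w(\lambda)_j=M^w(\lambda)^j/M^w(\lambda)^{j+1}$ are semisimple. If $z\in W(\lambda)$ is longest in its coset modulo the stabilizer of $\mu$, then
$$
\sum_j\,[M^w(\lambda)_j:L(z\cdot\mu)]\,v^{j-n(w,\lambda)}
$$
is the coefficient of $H_{u^{-1}x}$ in $H_{u^{-1}}\uH_z$.
\item Let $s=s_\alpha$ be a simple reflection with $w\alpha\in R^+(\lambda)$. Then for all $j$
$$
\varphi(M^w(\lambda)^j)=\varphi(M^w(\lambda))\cap M^{ws}(\lambda)^{j+1}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\lambda$ is regular. If $\gamma$ is adapted, Theorem \ref{local} shows that Proposition \ref{criterion} applies with $\delta=\gamma$. This proves i). The layers of the grading filtration are killed by $\mathcal A_{>0}$, so they are semisimple. Their multiplicities are given by Lemma \ref{hecke}, applied to $w\rho$. The map $\HH(\varphi)$ is induced by an inclusion of graded lattices in $B^x$, so it is homogeneous of degree $0$. Since $n(ws,\lambda)=n(w,\lambda)+1$, we get iii).

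In general put $\lambda_0=\mu+2\rho$ and $\lambda'=x\cdot\lambda_0$. These weights are regular, and $R^+(\lambda')=R^+(\lambda)$ by the choice of $x$. Let $T$ be the translation functor from $\lambda_0$ to $\mu$, taken over $\tS$. It is exact and commutes with duality and base change. It sends $\tM(\lambda')$ to $\tM(\lambda)$. It sends $L(z\cdot\lambda_0)$ to $L(z\cdot\mu)$ if $z$ is longest in its coset, and to $0$ otherwise (see \cite[Chapter 2]{J} and \cite{F1}).

Modulo the maximal ideal, the inclusion $\tM(\lambda')\subset D\tM(\lambda')$ has image $L(\lambda')$, and $TL(\lambda')\ne0$. So $T$ carries it to the normalized inclusion $\tM(\lambda)\subset D\tM(\lambda)$. By \eqref{intersect}, $T$ then carries the lattice $\tM^y(\lambda')$ to the lattice $\tM^y(\lambda)$ for every $y\in W$. Hence $T$ carries $\varphi$ to $\varphi$, and
\begin{equation}\label{translate}
T\,J^j_\gamma M^w(\lambda')=J^j_\gamma M^w(\lambda)
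\end{equation}
for every direction $\gamma$. All assertions now follow from the regular case.
\end{proof}

If $ws>w$ and $w\alpha\notin R^+(\lambda)$, then $\varphi$ is an isomorphism of filtered modules, by \eqref{intersect}. So the hypothesis in iii) is necessary.

\begin{corollary}\label{generic}
There is a non-zero homogeneous polynomial $\Delta$ on $\h^*$ such that $J^j_\gamma M^w(\lambda)=M^w(\lambda)^j$ for all $w$, $\lambda$ and $j$ whenever $\Delta(\gamma)\ne0$. In particular there are dominant directions arbitrarily close to $\rho$ for which ii) and iii) above hold for all twisted Verma modules at once.
\end{corollary}

\begin{proof}
The hypothesis of Proposition \ref{criterion} says that certain Gram determinants do not vanish at $\gamma$. These are homogeneous rational functions with poles only on root hyperplanes, and they are non-zero at $\delta=w\rho$ by Theorem \ref{local}. Only finitely many of them occur as $w$, $W(\lambda)$, $x$ and $z$ vary. Let $\Delta$ be the product of their numerators and of all positive coroots, and use \eqref{translate} for singular weights.
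\end{proof}

\subsection{The $A_3$-case}

In rank two all Verma modules are multiplicity free. The lattices $\Gamma_x^\delta B_z$ then have rank at most one, and Proposition \ref{criterion} applies to every direction. So the $B_2$-tables of \cite[\S7.4]{AL} describe the filtration of Theorem \ref{main}. In rank three this breaks down.

\begin{theorem}\label{counter}
Let $\g=\spl_4$, with simple roots $\alpha_1,\alpha_2,\alpha_3$ and simple reflections $s_1,s_2,s_3$. Let $\lambda=s_2\cdot0$.
\begin{enumerate}[i)]
\item The layer $J^2_\rho M^{s_1s_2}(\lambda)/J^3_\rho M^{s_1s_2}(\lambda)$ is not semisimple.
\item We have $\varphi(J^2_\rho M^{s_1}(\lambda))\not\subset J^3_\rho M^{s_1s_2}(\lambda)$, although $s_1\alpha_2\in R^+(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify roots with coroots. Put $x=s_2$ and $z=s_2s_1s_3s_2$, and note that $R^+(\lambda)=R^+\setminus\{\alpha_2\}$. Since $\uH_z=\uH_{s_2}\uH_{s_1}\uH_{s_3}\uH_{s_2}$, we have $B_z=B_{s_2}B_{s_1}B_{s_3}B_{s_2}$. Two subexpressions of this word give $x$, namely the first letter and the last letter. They identify the $x$-component of $B_z$ with $S_\reg^2$ by
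$$
f_0\otimes\dots\otimes f_4\mapsto\bigl(f_0\,s_2(f_1f_2f_3f_4),\ f_0f_1f_2f_3\,s_2(f_4)\bigr).
$$
The stalk consists of the pairs $(f,g)\in S^2$ with $f\equiv g\bmod\alpha_2$. By \eqref{induced} the form is
$$
\la(f,g),(f',g')\ra=\frac{ff'}{\alpha_2^2(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)}-\frac{gg'}{\alpha_2^2\alpha_1\alpha_3}.
$$
The costalk is the dual lattice. From Lemma \ref{localize} and (B4) we see that $\alpha_2^{-1}\Lambda_x^{w\rho}B_z$ consists of the pairs $(f,g)$ in the stalk such that
\begin{itemize}
\item $f$ is divisible by those of $\alpha_1+\alpha_2$, $\alpha_2+\alpha_3$ which are not in $R^+(w)$, and
\item $g$ is divisible by those of $\alpha_1$, $\alpha_3$ which are not in $R^+(w)$.
\end{itemize}
We have $R^+(s_1)=\{\alpha_1\}$ and $R^+(s_1s_2)=\{\alpha_1,\alpha_1+\alpha_2\}$. This gives the following bases. The last column shows their images for the direction $\rho$, which sends each $\alpha_i$ to $X$.
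$$
\begin{array}{l|l|l}
w&\text{basis}&\text{image}\\ \hline
s_1&((\alpha_1+\alpha_2)(\alpha_2+\alpha_3),\alpha_1\alpha_3),\ (0,\alpha_2\alpha_3)&(4X^2,X^2),\ (0,X^2)\\
s_1w_0&(\alpha_1,\alpha_1),\ (\alpha_2,0)&(X,X),\ (X,0)\\
s_1s_2&(\alpha_2+\alpha_3,\alpha_3),\ (0,\alpha_2\alpha_3)&(2X,X),\ (0,X^2)\\
s_1s_2w_0&(\alpha_1+\alpha_2,\alpha_1),\ (0,\alpha_1\alpha_2)&(2X,X),\ (0,X^2)
\end{array}
$$
Over $A$ the first lattice is $X$ times the second, and the third equals the fourth. Now $n(s_1,\lambda)=1$ and $n(s_1s_2,\lambda)=2$. So by Proposition \ref{dictionary}, both copies of $L(z\cdot0)$ lie in layer $2$, in $M^{s_1}(\lambda)$ as well as in $M^{s_1s_2}(\lambda)$.

The vector $(0,\alpha_2\alpha_3)$ belongs to the bases for $s_1$ and for $s_1s_2$. Hence $\Hom(\tP(z),\varphi)\neq0$. So $L(z\cdot0)$ occurs in $\varphi(J^2_\rho M^{s_1}(\lambda))$, while it does not occur in $J^3_\rho M^{s_1s_2}(\lambda)$. This proves ii).

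Finally, multiplication by $\alpha_2\otimes1\otimes1\otimes1\otimes1+1\otimes\alpha_2\otimes1\otimes1\otimes1$ is a self-adjoint endomorphism of $B_z$ of degree $2$. It acts by $(f,g)\mapsto(0,2\alpha_2g)$, so it sends the first basis vector for $s_1s_2$ to twice the second. Thus the radical of $\mathcal A$ acts non-trivially on the image under $\HH$ of layer $2$ of $M^{s_1s_2}(\lambda)$. This proves i).
\end{proof}

\begin{remark}
In the filtration of Theorem \ref{main}, the two copies of $L(z\cdot0)$ in $M^{s_1s_2}(\lambda)$ lie in layers $1$ and $3$. The sum formula cannot distinguish this from two copies in layer $2$. The vector $\alpha_2(\alpha_2+\alpha_3,\alpha_3)$ pairs with itself to $\alpha_2(\alpha_1-\alpha_3)/(\alpha_1(\alpha_1+\alpha_2))$. The factor $\alpha_1-\alpha_3$ is negative at every adapted direction and vanishes at $\rho$. We have no general formula for the layers in such exceptional directions.
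\end{remark}

\end{document}
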